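\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\tv}{\tilde v}
\newcommand{\cc}{\mathsf c}
\newcommand{\tRef}{\mathfrak t^{\mathrm{Ref}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
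\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\WD}{WD}

\title{A short proof of the tangent space bound for definite unitary eigenvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F33 (11F80, 11F55)}

\begin{document}

\begin{abstract}
Bergdall bounded the tangent space of a definite unitary eigenvariety at a classical point in terms of an adjoint Selmer group and the critical types of the point. We give a short proof of his theorem. The dual exponential map turns a tangent vector into matrices preserving two flags, and the bound counts their free entries. The interpolation of periods needed for this is proved directly, by summing a geometric series. We use no $(\varphi,\Gamma)$-modules, deformation rings or local models, and the eigenvariety need not be minimal.
\end{abstract}

\maketitle

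\section{Introduction}

Fix a prime $p$. Eigenvarieties are the rigid spaces along which automorphic forms of finite slope vary $p$-adically. Kisin \cite{Kis} and Bella\"iche--Chenevier \cite{BC} showed that their tangent spaces at classical points are governed by Galois cohomology. For definite unitary groups, Bergdall \cite{Ber} proved a bound which holds at critical points too, and deduced a criterion for smoothness.

The purpose of this article is to prove Bergdall's bound with less machinery. From $p$-adic Hodge theory we need only Tate's computation of the cohomology of $\C_p$, the fundamental exact sequence, and the Bloch--Kato comparison of $H^1_f$ with $H^1_g$. We begin by stating the theorem.

\subsection{Refinements and their critical types}\label{subsec:types}
Let $\mathbf G$ be a definite unitary group in $n$ variables attached to a CM extension $F/F^+$ in which the $p$-adic places split. (The standing assumptions are those of \cite{Ber}; see Section \ref{subsec:unitary}.) For each place $v\mid p$ of $F^+$ choose a place $\tv\mid v$ of $F$. Let $\pi$ be an automorphic representation of $\mathbf G$, unramified above $p$, and let $\rho_\pi:G_F\to\GL_n(L)$ be its Galois representation, where $L/\Q_p$ is finite and large.

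The restriction $V$ of $\rho_\pi$ to $G_{F_{\tv}}$ is crystalline. For each embedding $\tau:F_{\tv}\hookrightarrow L$, the Hodge filtration on the $n$-dimensional space $D_{\dR}(V)_\tau$ has distinct jumps $h_{1,\tau}<\dots<h_{n,\tau}$. A \emph{refinement} of $V$ is an ordering $(\phi_1,\dots,\phi_n)$ of its crystalline eigenvalues. It is \emph{regular} if $\phi_1\cdots\phi_j$ is a simple crystalline eigenvalue of $\wedge^jV$ for every $j$. The $\phi_i$ are then distinct, and the first $j$ eigenspaces span a $j$-dimensional subspace $\mathcal F_j\subset D_{\dR}(V)_\tau$.

\begin{definition}
The \emph{critical type} of a regular refinement consists of the permutations $\sigma_{\tv,\tau}\in S_n$ for which the filtration induced on $\mathcal F_j/\mathcal F_{j-1}$ jumps at $h_{\sigma_{\tv,\tau}(j),\tau}$.
\end{definition}

In \cite{Ber} these notions are expressed through triangulations. The dictionary is recalled in \cite[\S2.1]{Ber}, and a regular generic triangulation gives in particular a regular refinement.

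\subsection{Main result}
For $\sigma\in S_n$, let $\ell(\sigma)$ be its number of inversions and $c(\sigma)$ its number of cycles, fixed points included. When $\rho_\pi$ is absolutely irreducible, $\ad\rho_\pi$ extends canonically to $G_{F^+}$ and has a Bloch--Kato Selmer group $H^1_f(G_{F^+},\ad\rho_\pi)$.

\begin{theorem}[Theorem \ref{thm:global}]\label{thm:main}
Let $x$ be a classical point, given by $\pi$ and a regular refinement at each $\tv$, on the eigenvariety of $\mathbf G$ of some tame level. Let $X$ be this eigenvariety, or the minimal eigenvariety containing $x$. If $\rho_\pi$ is absolutely irreducible, then
\[
\dim T_{X,x}\le \dim H^1_f(G_{F^+},\ad\rho_\pi)+\sum_{\tv,\tau}\bigl(\ell(\sigma_{\tv,\tau})+c(\sigma_{\tv,\tau})\bigr).
\]
\end{theorem}

For the minimal eigenvariety this is \cite[Theorem 1.2]{Ber}. As there, it has the following consequence.

\begin{corollary}\label{cor:main}
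If moreover $H^1_f(G_{F^+},\ad\rho_\pi)=0$ and every $\sigma_{\tv,\tau}$ is a product of distinct simple transpositions, then $x$ is a smooth point of $X$.
\end{corollary}

The Selmer group is known to vanish under Taylor--Wiles hypotheses \cite[Theorem A]{All}.

\subsection{Sketch of proof}
A tangent vector gives a cocycle $\kappa$ with values in $\ad\rho_\pi$. At $\tv$, Tate's theorem shows that $\kappa$ is cohomologous over $B_{\dR}^+$ to $\log\cyc\cdot N$, where $N$ is an endomorphism of $D_{\dR}(V)$ preserving the Hodge filtration. If $N$ vanishes at every $\tv$, then $\kappa$ is a Selmer class. So we must count the possible $N$.

A suitable twist of the $j$th exterior power keeps a crystalline period and a Hodge--Tate period along the tangent vector, and the endomorphism induced by $N$ on that twist kills both. Therefore $N$ preserves $\mathcal F_\bullet$ and has the same eigenvalue on $\mathcal F_j/\mathcal F_{j-1}$ as on $\gr^{h_{j,\tau}}$. In a basis adapted to both flags, this leaves $\ell(\sigma)$ parameters off the diagonal and $c(\sigma)$ on it.

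We know of two earlier methods. Bergdall bounds the deformations of constant weight by an induction on the rank in the cohomology of $(\varphi,\Gamma)$-modules, and controls the weights separately using \cite{BerPar}. Breuil, Hellmann and Schraen \cite[\S4]{BHS1} treat the trianguline variety by a related analysis. The second method deduces a bound from the local model of the trianguline variety \cite[Proposition 4.1.5]{BHS2}; that model is developed further in \cite{Mow,CMQ}. Both methods rest on the interpolation theorems for families of $(\varphi,\Gamma)$-modules in \cite{Liu} or \cite{KPX}. Here the induction and the local model are replaced by the matrix computation in Theorem \ref{thm:local}. The interpolation theorems, and Sen theory in families, are replaced by Lemma \ref{lem:lift}.

Several ideas are borrowed. An endomorphism preserving two flags is the central object of \cite{BHS2}, the closest earlier work, where it comes from Fontaine's almost de Rham representations. Our $N$ plays the role of its first-order term, which also appears in \cite[\S2.4]{BD}; we obtain it from Kato's dual exponential \cite{Kat}. The use of exterior powers and the passage from local to global come from \cite{BC,Ber}. Twisting so that a Frobenius eigenvalue becomes constant, in order to work in a fixed Banach space of periods, goes back to \cite{Kis}. The proof of Lemma \ref{lem:lift} is the Lyapunov--Schmidt reduction of classical analysis. The use of genericity in Lemma \ref{lem:generic} follows \cite{BLGGT,All}.

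\subsection{Organization}
Section \ref{sec:periods} recalls three facts about period rings and proves two lemmas on invariant vectors. The local argument is in Section \ref{sec:local}, and the global argument is in Section \ref{sec:global}.

\subsection{Notations and conventions}\label{subsec:notation}
In Sections \ref{sec:periods} and \ref{sec:local}, $K/\Q_p$ is finite, with maximal unramified subfield $K_0$ of degree $f$. The coefficient field $L$ contains all conjugates of $K$. An unadorned $\otimes$ is over $\Q_p$. Representations and cochains are continuous, and a coboundary in $E$ is a map $g\mapsto gb-b$ with $b\in E$.

The $\tau$-weights of a de Rham representation $M$ are the jumps of the filtration on the $\tau$-component $D_{\dR}(M)_\tau$, so the cyclotomic character $\cyc$ has weight $-1$. Crystalline eigenvalues are those of $\varphi^f$ on $D_{\cris}$, with multiplicities counted over $K_0\otimes L$. Class field theory sends uniformizers to geometric Frobenius elements, and $\nr(\phi)$ is the unramified character of $K^\times$ with value $\phi$ on uniformizers. A character of $G_K$ which corresponds to $\nr(\phi)\prod_\tau\tau^{-h_\tau}$ is crystalline, with eigenvalue $\phi$ and $\tau$-weight $h_\tau$.

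\section{Reminder on $p$-adic periods}\label{sec:periods}

\subsection{Period rings and the dual exponential}\label{subsec:rings}
Let $M$ be a de Rham representation of $G_K$ over $L$, and put $B_e=B_{\cris}^{\varphi=1}$. We use the following classical results.
\begin{enumerate}
\item[(P1)] (\cite{Tat}, \cite[Chapter II, \S1.2]{Kat}.) Let $B$ be $t^hB_{\dR}^+$ or its quotient $\C_p(h)$, so that $(B\otimes M)^{G_K}$ is $\Fil^hD_{\dR}(M)$ or $\gr^hD_{\dR}(M)$. Then $m\mapsto\log\cyc\cdot m$ is an isomorphism $(B\otimes M)^{G_K}\to H^1(G_K,B\otimes M)$.
\item[(P2)] (\cite[Th\'eor\`eme 5.3.7]{Fon}, \cite[\S1]{CF}.) For $k\ge0$, the space $B_k:=B_e\cap t^{-k}B_{\dR}^+$ equals $t^{-k}(B_{\cris}^+)^{\varphi=p^k}$. With the topology coming from the Banach algebra $B_{\cris}^+$, it lies in an exact sequence of Banach representations
\[
0\to\Q_p\to B_k\to t^{-k}B_{\dR}^+/B_{\dR}^+\to0.
\]
\item[(P3)] (\cite[Proposition 3.8, Corollary 3.8.4]{BK}.) If $D_{\cris}(M^*(1))^{\varphi=1}=0$, then the kernel $H^1_g(G_K,M)$ of $H^1(G_K,M)\to H^1(G_K,B_{\dR}\otimes M)$ equals $H^1_f(G_K,M)$.
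\end{enumerate}
By (P1), the groups $H^0$ and $H^1$ of $\C_p(h)\otimes M$ are finite-dimensional. By (P2) and d\'evissage, so are those of $B_k\otimes M$.

Also by (P1), a cocycle $\kappa:G_K\to M$ can be written as
\begin{equation}\label{eq:nu}
\kappa(g)=\log\cyc(g)\cdot\nu(\kappa)+gb-b,\qquad b\in B_{\dR}^+\otimes M,
\end{equation}
for a unique $\nu(\kappa)\in\Fil^0D_{\dR}(M)$. The linear map $\nu:H^1(G_K,M)\to\Fil^0D_{\dR}(M)$ is the \emph{dual exponential}. It is functorial in $M$, and its kernel is contained in $H^1_g(G_K,M)$. For $M=\End W$, the element $\nu(\kappa)$ is a $K\otimes L$-linear endomorphism of $D_{\dR}(W)$ which preserves the filtration.

\begin{lemma}\label{lem:kill}
Let $W$ be de Rham and let $\kappa:G_K\to\End W$ be a cocycle.
\begin{enumerate}
\item[(a)] If $\omega\in\gr^hD_{\dR}(W)$ and $\kappa\omega$ is a coboundary in $\C_p(h)\otimes W$, then $\nu(\kappa)\omega=0$.
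\item[(b)] If $e\in D_{\dR}(\End W)$ and $\kappa e$ is a coboundary in $B_{\dR}\otimes\End W$, then $\nu(\kappa)e=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply both sides of \eqref{eq:nu} to $\omega$. Since $\omega$ is invariant, $(gb-b)\omega=g(b\omega)-b\omega$. So $\log\cyc\cdot\nu(\kappa)\omega$ is a coboundary, and (P1) gives (a). Part (b) is proved in the same way, using $t^hB_{\dR}^+$ with $h$ sufficiently negative.
\end{proof}

\subsection{Deformations of invariant vectors}\label{subsec:families}
Let $Y=\Sp A$ be a reduced affinoid over $L$ and let $x\in Y(L)$. Let $Z\subset Y$ \emph{accumulate} at $x$, meaning that $x$ has a basis of affinoid neighborhoods in each of which $Z$ is Zariski dense. We view tangent vectors at $x$ as derivations $\partial:A\to L$.

Let $r:G_K\to\GL_m(A)$ be a representation. Write $W_y$ for its fiber over the residue field $L(y)$ of a point $y$, and put $W=W_x$. A tangent vector $\partial$ defines a cocycle
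\[
\kappa_\partial(g)=\partial r(g)\cdot r_x(g)^{-1}\in\End W.
\]

\begin{lemma}\label{lem:lift}
Let $U'$ be a Banach representation of $G_K$ over $L$ such that $H^0$ and $H^1$ of $U'\otimes_LW$ are finite-dimensional, and let $U\subset U'$ be a closed subrepresentation. Assume that $(U\otimes_LW)^{G_K}$ is a line $Le$, and that $(U\otimes_LW_z)^{G_K}\ne0$ for all $z\in Z$. Then $\kappa_\partial e$ is a coboundary in $U\otimes_LW$ for every tangent vector $\partial$.
\end{lemma}

\begin{proof}
Put $E=U\otimes_LW$ and let $C$ be the Banach space of continuous maps $G_K\to E$. Define $d:E\to C$ by $(du)(g)=gu-u$.

The image of $d$ is closed. Indeed, the coboundaries in $E'=U'\otimes_LW$ have finite codimension in the Banach space of cocycles. By the open mapping theorem, they form a closed subspace isomorphic to $E'/(E')^{G_K}$. The image of $E$ in this quotient is closed because $(E')^{G_K}$ is finite-dimensional. Now closed subspaces of $L$-Banach spaces have closed complements \cite[Proposition 10.5]{Sch}. Applying this to $Le$ and to $dE$, we get continuous linear maps $\lambda:E\to L$ and $s:C\to E$ with
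\begin{equation}\label{eq:homotopy}
sdu=u-\lambda(u)e\qquad(u\in E).
\end{equation}

Extend these maps $A$-linearly to $E_A=E\widehat\otimes_LA$ and $C_A=C\widehat\otimes_LA$; the latter is the space of continuous maps $G_K\to E_A$. Put $\gamma(g)=r(g)r_x(g)^{-1}-1$, and define $\delta:E_A\to C_A$ by $(\delta u)(g)=\gamma(g)\cdot gu$. For each $y\in Y$, the kernel of $d+\delta_y$ on $E\otimes_LL(y)$ is $(U\otimes_LW_y)^{G_K}$.

The matrices $\gamma(g)$ form a compact set and vanish at $x$, so their supremum norms are uniformly small on small neighborhoods of $x$. Shrink $Y$ so that $\|s\delta\|<1$ and $Z$ is Zariski dense in $Y$. Then $1+s\delta$ is invertible, and we put
\[
\tilde e=(1+s\delta)^{-1}e=\sum_{i\ge0}(-s\delta)^ie\in E_A.
\]
Note that $\tilde e(x)=e$. Let $z\in Z$ and choose $u\ne0$ with $(d+\delta_z)u=0$. Applying $s$ and using \eqref{eq:homotopy}, we find $(1+s\delta_z)u=\lambda(u)e$, that is, $u=\lambda(u)\tilde e(z)$. Hence $(d+\delta)\tilde e$ vanishes at $z$. Its coordinates in an orthogonal basis of $C$ are thus elements of the reduced ring $A$ which vanish on $Z$, and so $(d+\delta)\tilde e=0$. Applying $\partial$ gives $d(\partial\tilde e)+\kappa_\partial e=0$.
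\end{proof}

\section{Weakly-refined deformations}\label{sec:local}

In this section $V$ is an $n$-dimensional crystalline representation of $G_K$ over $L$, with $\tau$-weights $h_{1,\tau}<\dots<h_{n,\tau}$. We fix a regular refinement $(\phi_1,\dots,\phi_n)$ with $\phi_i\in L$. As in Section \ref{subsec:types}, it has flags $\mathcal F_\bullet$ and a critical type $(\sigma_\tau)_\tau$.

\subsection{Weakly-refined cocycles}
For $1\le j\le n$ put
\[
W_j=\wedge^jV,\qquad \Phi_j=\phi_1\cdots\phi_j,\qquad H_{j,\tau}=h_{1,\tau}+\dots+h_{j,\tau}.
\]
We single out two kinds of periods of $W_j$. The least $\tau$-weight $H_{j,\tau}$ has multiplicity one, and we let $\omega_{j,\tau}$ span the line $\gr^{H_{j,\tau}}D_{\dR}(W_j)_\tau$. The eigenvalue $\Phi_j$ is simple, and we let
\[
e_j\in\End_\varphi\bigl(D_{\cris}(W_j)\bigr)=(B_e\otimes\End W_j)^{G_K}
\]
be the spectral projector onto its eigenspace. It has trace $1$, and its image in $D_{\dR}(W_j)_\tau$ is the line $\wedge^j\mathcal F_j$.

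An endomorphism $N$ of a vector space acts on the $j$th exterior power by the Leibniz rule. We denote this action by $N^{(j)}$.

\begin{definition}\label{def:ref}
A cocycle $\kappa:G_K\to\End V$ is \emph{weakly-refined} if there are continuous homomorphisms $a_1,\dots,a_n:G_K\to L$ such that the cocycles $\kappa_j=\kappa^{(j)}-a_j$, with values in $\End W_j$, satisfy the following for all $j$ and $\tau$.
\begin{enumerate}
\item[(R1)] $\kappa_j\omega_{j,\tau}$ is a coboundary in $\C_p(H_{j,\tau})\otimes W_j$.
\item[(R2)] $\kappa_je_j$ is a coboundary in $B_e\otimes\End W_j$.
\end{enumerate}
The classes of such cocycles form a subspace $\tRef_V\subset H^1(G_K,\End V)$.
\end{definition}

\begin{remark}\label{rem:compare}
This is the tangent space of the functor in \cite[\S3.2]{Ber}. To see this, let $\widetilde W_j$ be the deformation of $W_j$ to $L[\varepsilon]$ on which $g$ acts by $(1+\varepsilon\kappa_j(g))g$. A lift $u+\varepsilon u'$ of an invariant $u$ is invariant exactly when $\kappa_j(g)u=u'-gu'$. So (R1) says that the least $\tau$-weight stays constant in $\widetilde W_j$, and (R2) says that $D_{\cris}(\widetilde W_j)^{\varphi^f=\Phi_j}$ is free of rank one over $K_0\otimes L[\varepsilon]$. In \cite{Ber} the eigenvalue may move while the twist is trivial on a uniformizer; an unramified twist converts one normalization into the other.
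\end{remark}

\subsection{Matrices preserving two flags}
Fix $\tau$ and write $\sigma=\sigma_\tau$. By the definition of $\sigma$, there is a basis $\xi_1,\dots,\xi_n$ of $D_{\dR}(V)_\tau$ with $\xi_i\in\mathcal F_i\cap\Fil^{h_{\sigma(i),\tau}}$. Comparing dimensions, we get
\[
\mathcal F_j=\langle\xi_i: i\le j\rangle,\qquad \Fil^{h_{j,\tau}}=\langle\xi_i:\sigma(i)\ge j\rangle.
\]
Write endomorphisms as matrices, $N\xi_k=\sum_iN_{ik}\xi_i$. Let $\mathfrak a_\tau$ be the space of those $N$ for which
\[
N_{ik}=0\ \text{ if $i>k$ or $\sigma(i)<\sigma(k)$},\qquad\text{and}\qquad N_{ii}=N_{\sigma(i)\sigma(i)}\ \text{ for all $i$}.
\]
There is one free entry off the diagonal for each inversion of $\sigma$, and one on the diagonal for each cycle. Thus
\begin{equation}\label{eq:count}
\dim\mathfrak a_\tau=\ell(\sigma_\tau)+c(\sigma_\tau).
\end{equation}

\begin{theorem}\label{thm:local}
The dual exponential maps $\tRef_V$ into $\bigoplus_\tau\mathfrak a_\tau$.
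\end{theorem}

\begin{proof}
Let $\kappa$ be weakly-refined. Fix $\tau$, and let $N$ and $\alpha_j\in L$ be the $\tau$-components of $\nu(\kappa)$ and $\nu(a_j)$. By functoriality, the $\tau$-component of $\nu(\kappa_j)$ is $N^{(j)}-\alpha_j$. Since $N$ preserves the Hodge filtration, $N_{ik}=0$ whenever $\sigma(i)<\sigma(k)$.

By (R2) and Lemma \ref{lem:kill}(b),
\[
N^{(j)}(\xi_1\wedge\dots\wedge\xi_j)=\alpha_j\,\xi_1\wedge\dots\wedge\xi_j.
\]
For $i>j$, the coefficient of $\xi_1\wedge\dots\wedge\xi_{j-1}\wedge\xi_i$ on the left is $N_{ij}$, so $N_{ij}=0$. The coefficient of $\xi_1\wedge\dots\wedge\xi_j$ gives $\sum_{i\le j}N_{ii}=\alpha_j$.

By (R1) and Lemma \ref{lem:kill}(a), $N^{(j)}$ also acts by $\alpha_j$ on $\gr^{H_{j,\tau}}D_{\dR}(W_j)_\tau$. This line is spanned by the wedge of the $\xi_i$ with $\sigma(i)\le j$, and the other basis wedges lie deeper in the filtration. Therefore
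\[
\sum_{\sigma(i)\le j}N_{ii}=\alpha_j=\sum_{i\le j}N_{ii}.
\]
Subtracting the same identity for $j-1$ gives $N_{\sigma^{-1}(j)\sigma^{-1}(j)}=N_{jj}$. Hence $N\in\mathfrak a_\tau$.
\end{proof}

\subsection{Tangent vectors to refined families}\label{subsec:refined}
Let $(Y=\Sp A,x,Z)$ be as in Section \ref{subsec:families}. A \emph{refined family} through $V$ consists of a representation $r:G_K\to\GL_n(A)$ with fiber $V$ at $x$, and characters $\theta_1,\dots,\theta_n:G_K\to A^\times$ which are trivial at $x$. We require the following at each $z\in Z$.
\begin{itemize}
\item The fiber $r_z$ is crystalline, with $\tau$-weights $h_{1,\tau}(z)<\dots<h_{n,\tau}(z)$ and eigenvalues $\phi_1(z),\dots,\phi_n(z)$.
\item The character $\theta_{i,z}$ is crystalline, with $\tau$-weight $h_{i,\tau}(z)-h_{i,\tau}$ and eigenvalue $\phi_i(z)/\phi_i$.
\end{itemize}

\begin{proposition}\label{prop:family}
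Let $\partial$ be a tangent vector at $x$ to a refined family, and let $\kappa=\partial r\cdot r_x^{-1}$.
\begin{enumerate}
\item[(a)] The cocycle $\kappa$ is weakly-refined, with $a_j=\partial\theta_1+\dots+\partial\theta_j$.
\item[(b)] If $\kappa$ is a coboundary, then $\partial\theta_i=0$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Fix $j$. We apply Lemma \ref{lem:lift} to the family $\wedge^jr\otimes_A(\theta_1\cdots\theta_j)^{-1}$. Its fiber at $x$ is $W=W_j$, and its cocycle is $\kappa_j$. For $z\in Z$, its fiber $W_z$ is crystalline, has least $\tau$-weight $H_{j,\tau}$, and has $\Phi_j$ as an eigenvalue.

For (R1), take $U=U'=\C_p(H_{j,\tau})\otimes_{K,\tau}L$. For $y=x$ or $y\in Z$, the invariants of $U\otimes_LW_y$ are $\gr^{H_{j,\tau}}D_{\dR}(W_y)_\tau$. This space is $L\omega_{j,\tau}$ at $x$ and is nonzero on $Z$, so the lemma applies.

For (R2), choose $k$ at least as large as the difference of any two weights of $W$. For $y=x$ or $y\in Z$, all weights of $\Hom_L(W,W_y)$ are at least $-k$. Hence
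\[
\bigl(B_k\otimes\Hom_L(W,W_y)\bigr)^{G_K}=\bigl(B_e\otimes\Hom_L(W,W_y)\bigr)^{G_K}=\Hom_\varphi\bigl(D_{\cris}(W),D_{\cris}(W_y)\bigr),
\]
where $\Hom_\varphi$ denotes $K_0\otimes L$-linear maps commuting with $\varphi$. In particular $e_j\in B_k\otimes\End W$. Take
\[
U'=B_k\otimes W^*,\qquad U=\{u\in U': u\circ e_j=u\}.
\]
The subspace $U$ is $G_K$-stable because $e_j$ is invariant. It is closed because $u\mapsto u\circ e_j-u$ is a continuous map to $B_{2k}\otimes W^*$. The invariants of $U\otimes_LW_y$ are
\[
\Hom_\varphi\bigl(e_jD_{\cris}(W),D_{\cris}(W_y)\bigr).
\]
Now $\varphi$ permutes the $f$ factors of $K_0\otimes L$ cyclically, and $e_jD_{\cris}(W)$ has rank one with $\varphi^f=\Phi_j$. So restriction to one factor identifies this space of maps with the $\Phi_j$-eigenspace of $\varphi^f$ in the corresponding factor of $D_{\cris}(W_y)$. It is therefore $Le_j$ at $x$ and nonzero on $Z$, and the lemma applies again.

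(b) If $\kappa$ is a coboundary, then so is $\kappa^{(j)}e_j$, and by (R2) so is $a_je_j$. Taking traces, we get $a_j(g)=gb-b$ for some $b\in B_e\otimes L$. The image of $b$ in $(B_{\dR}/B_{\dR}^+)\otimes L$ is invariant. It is zero, because $\C_p(h)^{G_K}=0$ for $h<0$. By (P2), $b\in L$. Thus $a_j=0$ for every $j$.
\end{proof}

\section{Application to eigenvarieties}\label{sec:global}

\subsection{Unitary groups and Galois representations}\label{subsec:unitary}
We work in the setting of \cite[\S4.1]{Ber}. The extension $F/F^+$ is unramified at finite places and split above $p$. The group $\mathbf G$ splits over $F$, is quasi-split at finite places and is compact at infinity. The tame level $U^p$ is hyperspecial outside a finite set $S$ of places of $F^+$ which split in $F$, and $S$ contains the $p$-adic places. Let $G_{F,S}\subset G_{F^+,S}$ be the Galois groups, over $F$ and $F^+$, of the maximal extension of $F$ unramified outside $S$. Let $\cc\in G_{F^+,S}$ be a complex conjugation.

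From now on $\pi$ is as in Theorem \ref{thm:main}, and $\rho=\rho_\pi:G_{F,S}\to\GL_n(L)$. Put $\rho^\perp(g)={}^t\rho(\cc g\cc)^{-1}$. Conjugate self-duality gives a symmetric matrix $J$ with $\rho^\perp=\cyc^{n-1}J\rho J^{-1}$, and $\cc$ acts on $\ad\rho$ by $B\mapsto-J^{-1}\,{}^t\!B\,J$. By inflation--restriction,
\[
H^1(G_{F^+,S},\ad\rho)=H^1(G_{F,S},\ad\rho)^{\cc=1}.
\]
The Selmer group consists of the classes in this space which are unramified at the places of $S$ prime to $p$ and lie in $H^1_f(G_{F_{\tv}},\ad\rho)$ for each $v\mid p$.

Recall that $\rho$ is constructed from the base change $\Pi$ of $\pi$ to $\GL_n$ over $F$ \cite{Lab}, as a direct sum with one term for each member of the cuspidal support of $\Pi$ (see also \cite[\S1]{NT}). Since $\rho$ is absolutely irreducible, $\Pi$ is cuspidal.

\begin{lemma}\label{lem:generic}
Let $w$ be a finite place of $F$. If $w\nmid p$, every class in $H^1(G_{F_w},\ad\rho)$ is unramified. If $w\mid p$, then $H^1_g(G_{F_w},\ad\rho)=H^1_f(G_{F_w},\ad\rho)$.
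\end{lemma}

\begin{proof}
Let $\WD_w$ be the Weil--Deligne representation of $\rho|_{G_{F_w}}$. Its Frobenius semisimplification is the Langlands parameter of $\Pi_w|\det|^{(1-n)/2}$ \cite{Car1,Car2}. Local components of cuspidal representations are generic \cite{Sha}, and for generic $\Pi_w$ there is no nonzero morphism $\WD_w\to\WD_w(1)$ (\cite[\S1.1]{All}; compare \cite[Lemma 1.3.2]{BLGGT}).

For $w\mid p$ this says that $D_{\cris}(\ad\rho(1))^{\varphi=1}=0$, and (P3) applies because $\ad\rho$ is self-dual. For $w\nmid p$ it says that $H^0(G_{F_w},\ad\rho(1))=0$. Local duality and the Euler characteristic formula then give $\dim H^1(G_{F_w},\ad\rho)=\dim H^0(G_{F_w},\ad\rho)$, which is the dimension of the unramified subspace.
\end{proof}

\subsection{The eigenvariety near a classical point}\label{subsec:eigen}
The minimal eigenvariety is a closed subvariety, of the same dimension, of the eigenvariety of tame level $U^p$. It is therefore enough to treat the latter, which we call $X$. We regard $X$ as a rigid space over $L$ with $x\in X(L)$; enlarging $L$ changes none of the dimensions in question. Let $Z$ be the set of classical points unramified above $p$, and let $\rho_z$ be the Galois representation at $z\in Z$.

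We use the following properties of the construction of $X$ (see \cite{Che,Eme} and \cite[Chapter 7]{BC}; our normalizations are those of \cite[\S4.2]{Ber}).
\begin{enumerate}
\item[(E1)] $X$ is reduced and equidimensional of dimension $n[F^+:\Q]$. The set $Z$ accumulates at each of its points.
\item[(E2)] The spherical Hecke operators define functions on $X$, and there are continuous characters $\chi_{1,v},\dots,\chi_{n,v}:F_{\tv}^\times\to\mathcal O(X)^\times$ for $v\mid p$. These functions and the values of these characters topologically generate the local rings of $X$.
\item[(E3)] There is a continuous pseudocharacter $G_{F,S}\to\mathcal O(X)$ which specializes to $\tr\rho_z$ at each $z\in Z$.
\item[(E4)] For $z\in Z$, the representation $\rho_z$ is crystalline at $\tv$, with weights $h_{1,\tau}(z)<\dots<h_{n,\tau}(z)$ and a refinement $(\phi_i(z))_i$ attached to $z$. Up to a character independent of $z$, the specialization of $\chi_{i,v}$ at $z$ is $\nr(\phi_i(z))\prod_\tau\tau^{-h_{i,\tau}(z)}$.
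\end{enumerate}

Because $\rho$ is absolutely irreducible, the pseudocharacter is the trace of a representation $r:G_{F,S}\to\GL_n(A)$ on an affinoid neighborhood $Y=\Sp A$ of $x$, with $r_x=\rho$ (\cite[Corollaire 5.2]{Rou} and \cite[Lemma 4.3.7]{BC}). Absolute irreducibility is an open condition, so after shrinking $Y$ we have $r_z\simeq\rho_z$ for all $z\in Z\cap Y$.

Let $\theta_{i,v}$ be $\chi_{i,v}$ divided by its specialization at $x$. After shrinking $Y$ again, its value on a uniformizer lies in $1+pA^\circ$, so class field theory turns it into a character of $G_{F_{\tv}}$. By (E4) and Section \ref{subsec:notation}, $r|_{G_{F_{\tv}}}$ and the $\theta_{i,v}$ form a refined family. By (E1) we may also assume that $Z\cap Y$ is Zariski dense in $Y$.

\subsection{The upper bound}
Let $\tRef_\rho\subset H^1(G_{F^+,S},\ad\rho)$ be the space of classes which are weakly-refined at every $\tv$. By Remark \ref{rem:compare} and Lemma \ref{lem:generic}, it is the space denoted $\mathfrak t_\rho^{\mathrm{Ref},\min}$ in \cite[\S4.3]{Ber}.

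\begin{proposition}\label{prop:inject}
Sending $\partial$ to the class of $\kappa=\partial r\cdot\rho^{-1}$ defines a linear injection $T_{X,x}\to\tRef_\rho$.
\end{proposition}

\begin{proof}
The identity $\tr r^\perp=\cyc^{n-1}\tr r$ holds on $Z\cap Y$, hence on $Y$. So the deformation $\tilde\rho=(1+\varepsilon\kappa)\rho$ has the same trace as
\[
\cyc(g)^{1-n}J^{-1}\tilde\rho^\perp(g)J=\bigl(1-\varepsilon J^{-1}\,{}^t\kappa(\cc g\cc)\,J\bigr)\rho(g).
\]
A deformation of an absolutely irreducible representation is determined by its trace \cite[Th\'eor\`eme 1]{Cay}. Hence the class of $\kappa$ is fixed by $\cc$. It lies in $\tRef_\rho$ by Proposition \ref{prop:family}(a).

Suppose that $\kappa$ is a coboundary. Then $\partial\tr r(g)=\tr(\kappa(g)\rho(g))=0$ for all $g$. By the Satake isomorphism and compatibility at the unramified places, each spherical Hecke operator agrees on $Z\cap Y$, hence on $Y$, with a polynomial in values of $\tr r$. So $\partial$ kills the Hecke operators. By Proposition \ref{prop:family}(b), it kills the values of every $\theta_{i,v}$, and so those of every $\chi_{i,v}$. By (E2), $\partial=0$.
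\end{proof}

\begin{theorem}\label{thm:global}
Under the hypotheses of Theorem \ref{thm:main},
\[
\dim T_{X,x}\le\dim\tRef_\rho\le\dim H^1_f(G_{F^+},\ad\rho)+\sum_{\tv,\tau}\bigl(\ell(\sigma_{\tv,\tau})+c(\sigma_{\tv,\tau})\bigr).
\]
\end{theorem}

\begin{proof}
The first inequality is Proposition \ref{prop:inject}. By Theorem \ref{thm:local}, the dual exponentials at the places $\tv$ define a linear map
\[
\tRef_\rho\longrightarrow\bigoplus_{\tv,\tau}\mathfrak a_{\tv,\tau}.
\]
A class in its kernel lies in $H^1_g$ at each $\tv$, so it is a Selmer class by Lemma \ref{lem:generic}. The dimension of the target is given by \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $\sigma$ be a product of $m$ distinct simple transpositions, so that $\ell(\sigma)\le m$. Multiply the factors one at a time. Before $(i,i+1)$ is used, the partial product preserves $\{1,\dots,i\}$, so this factor joins two different cycles. Thus $c(\sigma)=n-m$ and $\ell(\sigma)+c(\sigma)\le n$. There are $[F^+:\Q]$ pairs $(\tv,\tau)$, so Theorem \ref{thm:global} gives $\dim T_{X,x}\le n[F^+:\Q]$. This is the dimension of $X$ at $x$.
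\end{proof}

\begin{remark}
Two further statements in \cite{Ber} are not needed for Theorem \ref{thm:main}, and we have not reproved them. One is the local bound for crystalline $(\varphi,\Gamma)$-modules of non-global origin. The other is the construction of a weakly-refined deformation ring surjecting onto $\widehat{\mathcal O}_{X,x}$, which gives the ``$R=\mathbf T$'' complement to Corollary \ref{cor:main}.
\end{remark}

\end{document}
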